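\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}

\title{Rigidity in Generic Normed Spaces of Bounded Degree\\ via Tree Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a combinatorial characterization of rigid graphs, in every dimension, for almost all polynomial norms of degree ten. More precisely, let $d\ge2$ and let $p\ge10$ be even. For every norm on $\R^d$ whose $p$-th power is a homogeneous polynomial lying outside a fixed algebraic hypersurface, a graph is rigid if and only if it has $d$ edge-disjoint spanning trees. The degree does not grow with the dimension, and one condition on the norm serves all graphs. Kitson and Power conjectured the same characterization for the $\ell_p$ norm. We prove the generic form of their conjecture; the $\ell_p$ norm itself is not settled. For $p\ge14$ we also obtain a min--max formula for the rank of the rigidity matrix under arbitrary linear constraints on the velocities.

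The proof removes one vertex at a time. The rest of the graph acts on this vertex through a subspace with $O(d^3)$ parameters, and we show that each such subspace can spoil only a set of norms of much larger codimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{framework} in a normed space $(\R^d,\|\cdot\|)$ consists of a finite simple graph $G=([n],E)$ and a \emph{placement} $x=(x_1,\dots,x_n)\in(\R^d)^n$. We think of each edge $ab$ as a bar of length $\|x_a-x_b\|$. The framework is \emph{rigid} if every placement that is close enough to $x$ and has the same bar lengths is the image of $x$ under an isometry. The basic problem of the subject is to decide, from the graph alone, whether a generic placement is rigid.

\paragraph{Rigidity in Euclidean space.}
In the Euclidean plane the answer is the edge count of Pollaczek-Geiringer \cite{PG27} and Laman \cite{Lam70}. The analogous count fails in higher dimensions. A characterization in dimension three follows from the very recent proof of Graver's maximality conjecture \cite{Gra26}, and none is known for $d\ge4$.

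\paragraph{Rigidity in other normed spaces.}
If the norm has finitely many linear isometries, then the only continuous families of isometries are translations, and one expects a simpler answer. Call a multigraph \emph{sparse} if every nonempty set $X$ of vertices spans at most $d(|X|-1)$ edges. By a theorem of Nash-Williams, these are the unions of $d$ forests.

\begin{conjecture}[Kitson and Power {\cite[Remark 3.16]{KP14}}, see also \cite{DKN22}]\label{conj:KP}
Let $1<p<\infty$ and $p\ne2$. A graph is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{conjecture}

Kitson and Power proved this for $d=2$, and Dewar \cite{Dew20} extended their theorem to all non-Euclidean normed planes. For $d\ge3$ the conjecture has been verified for some families of graphs \cite{DKN22}. To the best of our knowledge, the literature contains no normed space of dimension $d\ge5$ whose rigid graphs have been characterized combinatorially. It also contains no smooth, strictly convex normed space of dimension $d\ge3$ in which the spanning tree criterion has been shown to hold.

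\paragraph{Motivating question.}
For even $p$, the $\ell_p$ norm is a \emph{polynomial norm of degree $p$}: it equals $F^{1/p}$ for a real homogeneous polynomial $F$ of degree $p$. Such norms are smooth and strictly convex. The rank of a matrix can only drop under specialization, so Conjecture~\ref{conj:KP} predicts that the spanning tree criterion holds for a general $F$ of degree $p$. We ask whether this prediction is true, with $p$ held fixed while the dimension and the graph vary. The difficulty is that $F$ has a bounded number of coefficients once $d$ is fixed, while the graph may have any number of edges.

\subsection{Contributions}

We answer the question affirmatively for every even $p\ge10$. Write $\cF=\cF_{d,p}$ for the space of complex homogeneous polynomials (\emph{forms}) of degree $p$ in $d$ variables. The \emph{rigidity matrix} $R_F(G,x)$ is the Jacobian of the map $x\mapsto(F(x_a-x_b))_{ab\in E}$. A statement holds for \emph{generic} $x$ if it holds outside a proper algebraic subset, which may depend on $F$ and on the graph.

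\paragraph{The spanning tree criterion in all dimensions.}
Our main result is the following.

\begin{theorem}[Rigidity for generic norms of bounded degree]\label{thm:main}
Let $d\ge2$ and let $p$ be even. Assume that $p\ge10$, or that $p=8$ and $d\ge8$. There is a nonzero polynomial $\Delta$ on $\cF_{d,p}$ such that the following holds for every polynomial norm $F^{1/p}$ with $\Delta(F)\ne0$, every simple graph $G$, and generic $x$.
\begin{enumerate}
\item[\rm(i)] The rank of $R_F(G,x)$ is the largest number of edges in a sparse subgraph of $G$.
\item[\rm(ii)] The framework $(G,x)$ is rigid if and only if $G$ has $d$ edge-disjoint spanning trees.
\end{enumerate}
\end{theorem}

In these spaces rigidity can therefore be decided in deterministic polynomial time by matroid union, and every $2d$-edge-connected graph is rigid. Table~\ref{tab:prior} compares the theorem with earlier work. The norms that it covers are plentiful, and they include many subspaces of $\ell_p$.

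\begin{corollary}\label{cor:examples}
Let $d$ and $p$ be as in Theorem~\ref{thm:main}. Statements {\rm(i)} and {\rm(ii)} hold
\begin{enumerate}
\item[\rm(a)] for a sequence of polynomial norms of degree $p$, with rational coefficients, converging to the norm of $\ell_p^d$;
\item[\rm(b)] for almost every $d$-dimensional subspace of $\ell_p^D$, whenever $D\ge\binom{d+p-1}{p}$.
\end{enumerate}
\end{corollary}

We stress that we do not prove Conjecture~\ref{conj:KP}. Our argument gives no information about whether $\Delta$ must vanish at $\sum_kz_k^p$, and Appendix~\ref{app:lp} shows that its key step is false for this form when $d$ is large.

\begin{table}[t]
\caption{Characterizations of rigid graphs in normed spaces of dimension $d$.}\label{tab:prior}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|c|p{4.3cm}|}
\hline
 & Norms & Dimension & Graphs covered\\
\hline\hline
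\cite{PG27,Lam70} & Euclidean & $2$ & all\\ \hline
\cite{Gra26} & Euclidean & $3$ & all\\ \hline
\cite{KP14} & $\ell_p$, $p\ne2$ & $2$ & all\\ \hline
\cite{Dew20} & all non-Euclidean & $2$ & all\\ \hline
\cite{DK} & certain cylindrical norms & $3,4$ & all\\ \hline
\cite{DKN22} & $\ell_p$, $p\ne2$ & any & at most $2d$ vertices; or minimum degree $\le d+1$ and maximum degree $\le d+2$\\ \hline
Theorem~\ref{thm:main} & generic of even degree $\ge10$ & any & all\\ \hline
\end{tabular}
\end{table}

\paragraph{Application to constrained frameworks.}
In applications some joints are pinned, or slide along given directions, or are attached to a common body. Each of these conditions confines the vector of velocities $u=(u_1,\dots,u_n)$ to a linear subspace. At the price of a slightly larger degree, we can handle all such subspaces at once. For a subspace $Q\subseteq(\C^d)^n$ and a set $E'$ of arbitrarily oriented edges, put
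\[
\delta_{E'}Q=\{(u_a-u_b)_{ab\in E'}:u\in Q\}.
\]

\begin{theorem}[Arbitrary linear constraints]\label{thm:constraints}
Let $d\ge2$ and let $p\ge14$ be even. There is a nonzero polynomial $\Delta'$ on $\cF_{d,p}$ with the following property. If $\Delta'(F)\ne0$, then for every simple graph $G=([n],E)$, every linear subspace $Q\subseteq(\C^d)^n$, and generic $x$, the restriction of $R_F(G,x)$ to $Q$ has rank
\begin{equation}\label{eq:minmax}
\min_{E'\subseteq E}\big(|E\setminus E'|+\dim\delta_{E'}Q\big).
\end{equation}
\end{theorem}

Here $Q$ is fixed before $x$ is chosen. The quantity \eqref{eq:minmax} is an upper bound for every norm, so a generic norm of degree $14$ is as good as possible in every such problem.

\subsection{Related Work}

\paragraph{Rigidity in $\ell_p^d$.}
The closest work is that of Dewar, Kitson and Nixon \cite{DKN22}. They proved Conjecture~\ref{conj:KP} for the families in Table~\ref{tab:prior} and for triangulations of the projective plane when $d=3$. Their proofs build graphs by local moves that are shown to preserve independence. For even $p$, Cruickshank, Mohammadi, Nixon and Tanigawa \cite{CMNT23} and Sugiyama and Tanigawa \cite{ST24} related the problem to secant varieties, and the latter paper records the conjecture as open. Dewar and Kitson \cite{DK} characterized rigidity in some cylindrical spaces $X\oplus_\infty\R$ of dimensions three and four. These norms are neither smooth nor strictly convex.

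\paragraph{Tree packings in rigidity.}
If each bar may be given its own generic direction, then rigidity is governed by packings of spanning trees. This idea is due to Tay \cite{Tay84}, in his work on body--bar frameworks, and to Whiteley \cite{Whi88}. It is the starting point of our proof (Lemma~\ref{lem:free}). In a bar--joint framework the directions are tied to one another, and our task is to show that this costs nothing.

\paragraph{Generic norms and hitting sets.}
Matou\v{s}ek \cite{Mat11} and Alon, Buci\'c and Sauermann \cite{ABS25} showed that distance problems become tractable for norms that are typical in the sense of Baire category. Those norms range over an infinite-dimensional family, while ours range over a finite-dimensional family fixed in advance. To handle a whole algebraic family of polynomials at once, we compare its dimension with the codimension of the bad event for a single member. This is the argument by which Heintz and Schnorr \cite{HS80} obtained hitting sets.

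\subsection{Technical Overview}\label{sec:overview}

\paragraph{Removing one vertex.}
A sparse graph has a vertex $v$ of degree at most $N=2d-1$. Let $x$ be its position, and let $y_1,\dots,y_N$ be the positions of its neighbors. The infinitesimal motions of $G-v$, together with the velocity of $v$, give a subspace $U\subseteq(\C^d)^N$ of possible relative velocities along the edges at $v$. The bar to the $i$-th neighbor imposes the equation $dF(x-y_i)(\varphi_i)=0$ on $\varphi\in U$. Induction and Rado's theorem show that these $N$ equations would be independent if the covectors $dF(x-y_i)$ could be chosen freely. We must obtain the same conclusion with only the $d$ coordinates of $x$ at our disposal.

\paragraph{Handling every subspace at once.}
The subspace $U$ depends on $F$, on $y$, and on the rest of the graph, in a way that we make no attempt to understand. We use only that it does not depend on $x$, and that it can be cut down to a point of a Grassmannian of dimension less than $2d^3$. For a fixed $U$, we show that the forms $F$ which fail for all $x$ have codimension at least $\binom{d+p-4}{d-1}$ when $d\ge8$, with a similar bound for smaller $d$. For fixed $p$ this is of order $d^{p-3}$. When it exceeds the dimension of the Grassmannian, a generic $F$ succeeds for every $U$ (Theorem~\ref{thm:local}).

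\paragraph{Bounding the codimension.}
The tangent space to the failing forms is annihilated by a family of functionals $P\mapsto\sum_idP(x-y_i)(\psi_i(x))$, where the $\psi_i$ are unknown polynomial maps. We let $x$ tend to infinity in a direction $\xi$. The points $x-y_i$ then collide at $\xi$ in projective space, and the functionals converge to a differential operator at $\xi$. The Alexander--Hirschowitz theorem bounds its order by a constant, whatever the $\psi_i$ are. As $\xi$ varies, such operators necessarily span a large space (Lemma~\ref{lem:span}).

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation and quotes the results that we need. Section~\ref{sec:local} proves the statement about a single vertex. Section~\ref{sec:constraints} derives Theorem~\ref{thm:constraints}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}. These two sections can be read independently.

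\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$, $V=\C^d$, and $N=2d-1$. The differential of a polynomial $P$ at $z\in V$ is the covector $dP(z)\in V^*$. The words \emph{open} and \emph{closed} refer to the Zariski topology. We use the standard facts that projections of open sets are open, and that projections of constructible sets are constructible.

\subsection{Mixed Graphs}

Fix $F\in\cF_{d,p}$ with $p$ even. It is convenient to allow edges of two kinds.

\begin{definition}[Mixed graphs]
A \emph{mixed graph} $H$ is a loopless multigraph on $[n]$ whose edges are divided into \emph{bars} and \emph{free edges}, so that no two bars are parallel. Its \emph{parameters} are a point $x_a\in V$ for each vertex $a$ and a covector $w_f\in V^*$ for each free edge $f$. Its matrix has one row for each edge. The row of an edge $f=ab$, oriented arbitrarily, is the linear form on $V^n$ given by
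\[
u\longmapsto w_f(u_a-u_b),\qquad\text{where } w_f=dF(x_a-x_b)\text{ if $f$ is a bar.}
\]
We write $r(H)$ for the largest rank of this matrix over all parameters, and $r_0(H)$ for the same quantity when all edges of $H$ are declared free.
\end{definition}

The largest rank is attained on a nonempty open set of parameters, and $r(H)\le r_0(H)$. If all edges are bars, then the matrix is $R_F(H,x)$.

\begin{lemma}[Nash-Williams \cite{NW64}]\label{lem:NW}
A loopless multigraph is sparse if and only if its edge set is a union of $d$ forests.
\end{lemma}

\begin{lemma}[cf.\ \cite{Tay84,Whi88}]\label{lem:free}
A set of free edges has independent rows for some choice of covectors if and only if it is sparse. Hence $r_0(H)$ is the largest size of a sparse set of edges, and $r_0(H)=d(n-1)$ if and only if $H$ has $d$ edge-disjoint spanning trees.
\end{lemma}

\begin{proof}
The rows of the edges inside a set $X$ depend only on $(u_a)_{a\in X}$ modulo translations. They therefore have rank at most $d(|X|-1)$, so an independent set is sparse. Conversely, split a sparse set into $d$ forests, and give each edge of the $k$-th forest the $k$-th coordinate function as its covector. The matrix becomes block diagonal. Each block is the oriented incidence matrix of a forest, and so has independent rows.
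\end{proof}

\subsection{Transversals and Double Points}

We need two more classical theorems.

\begin{lemma}[Rado \cite{Rad42}]\label{lem:rado}
Let $(S_i)_{i\in I}$ be a finite family of subspaces of a finite-dimensional vector space. The largest dimension of the span of vectors $s_i\in S_i$, one for each $i\in I$, equals
\[
\min_{A\subseteq I}\Big(|I\setminus A|+\dim\sum_{i\in A}S_i\Big).
\]
\end{lemma}

Say that points $z_1,\dots,z_k$ of a $(d-1)$-dimensional vector space are \emph{doubly independent in degree $e$} if polynomials of degree at most $e$ can take arbitrary values and arbitrary differentials at these points simultaneously.

\begin{lemma}[Alexander and Hirschowitz \cite{AH95}, see also \cite{BO08}]\label{lem:AH}
Let $e\ge3$ and $kd\le\binom{d-1+e}{e}$. Then $k$ general points of $\C^{d-1}$ are doubly independent in degree $e$, unless $(d-1,e,k)$ is one of $(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$.
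\end{lemma}

For the rest of the paper we fix
\[
e=\begin{cases}5&\text{if }d\in\{2,3\},\\4&\text{if }4\le d\le7,\\3&\text{if }d\ge8,\end{cases}
\qquad\text{and}\qquad
\rho(d,p)=\binom{d-1+p-e}{d-1}.
\]
The following facts are checked in Appendix~\ref{app:numbers}.

\begin{claim}\label{cl:numbers}
Lemma~\ref{lem:AH} shows that $N$ general points of $\C^{d-1}$ are doubly independent in degree $e$. Moreover:
\begin{enumerate}
\item[\rm(a)] if $p\ge10$, or if $p\ge8$ and $d\ge8$, then $\rho(d,p)>(d-1)^2(2d-1)$;
\item[\rm(b)] if $p\ge14$, then $\rho(d,p)>(d-1)(2d-1)^2$.
\end{enumerate}
\end{claim}

\section{A Single Vertex: An Intermediate Result}\label{sec:local}

For covectors $w=(w_1,\dots,w_k)$, define
\[
M_w:V^k\to\C^k,\qquad M_w(\varphi_1,\dots,\varphi_k)=\big(w_1(\varphi_1),\dots,w_k(\varphi_k)\big).
\]
Let $T_k=\{(t,\dots,t):t\in V\}$ be the diagonal of $V^k$. An $N$-dimensional subspace $U\subseteq V^N$ is \emph{admissible} if $M_w$ is bijective on $U$ for some $w$. A pair $(F,y)\in\cF\times V^N$ \emph{hits} $U$ if there is a point $x\in V$ such that $M_w$ is bijective on $U$ for
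\[
w=w^F(x):=\big(dF(x-y_1),\dots,dF(x-y_N)\big).
\]

\begin{theorem}\label{thm:local}
\begin{enumerate}
\item[\rm(a)] Let $p\ge10$, or let $p\ge8$ and $d\ge8$. There is a nonempty open set $\cO\subseteq\cF\times V^N$ each point of which hits every admissible subspace that contains $T_N$.
\item[\rm(b)] Let $p\ge14$. There is a nonempty open set $\cO\subseteq\cF\times V^N$ each point of which hits every admissible subspace.
\end{enumerate}
\end{theorem}

The order of the quantifiers matters here, since the subspace is allowed to depend on $F$ and $y$.

\subsection{A Lemma on Spans of Functionals}

Call $y\in V^N$ \emph{spread} if there is a nonzero $\xi\in V$ such that the images of $y_1,\dots,y_N$ in $V/\C\xi$ are doubly independent in degree $e$. This is a maximal rank condition on the pair $(y,\xi)$, so it is open, and it is nonempty by Claim~\ref{cl:numbers}. Thus the spread tuples form a nonempty open set, and for each of them the suitable $\xi$ form a nonempty open subset of $V$.

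\begin{lemma}\label{lem:span}
Let $p\ge e$, let $y$ be spread, and let $\psi_1,\dots,\psi_N:V\to V$ be polynomial maps, not all zero. For $x\in V$ define $L(x)\in\cF^*$ by
\[
L(x)(P)=\sum_{i=1}^NdP(x-y_i)\big(\psi_i(x)\big).
\]
Then the functionals $L(x)$, $x\in V$, span a space of dimension at least $\rho(d,p)$.
\end{lemma}

We prove the lemma in Section~\ref{sec:span}, after deducing the theorem from it.

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In case (b), let $\cG$ be the Grassmannian of $N$-dimensional subspaces of $V^N$. In case (a), let $\cG$ be its subvariety of subspaces containing $T_N$. The dimension of $\cG$ is
\[
N(Nd-N)=(d-1)(2d-1)^2\qquad\text{or}\qquad(N-d)(Nd-N)=(d-1)^2(2d-1),
\]
respectively. In both cases Claim~\ref{cl:numbers} gives
\begin{equation}\label{eq:gap}
\dim\cG<\rho(d,p).
\end{equation}

Call $(F,y)$ \emph{bad} if it fails to hit some admissible $U\in\cG$. Admissibility is an open condition on $U$, and failing to hit is a closed condition on $(F,y,U)$, so the bad pairs form a constructible set. We will show that, for each spread $y$, the forms $F$ with $(F,y)$ bad lie in a set of dimension less than $\dim\cF$. The bad set then contains no nonempty open set. It is therefore not dense, and we can take $\cO$ to be the complement of its closure.

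Fix a spread $y$. Cover the Grassmannian by its finitely many standard affine charts, and fix one chart. On it, $U$ has a basis whose entries are polynomials in the coordinates of the chart. Let $\Phi_U(w)$ be the determinant of $M_w|_U$ in this basis. It is a polynomial in $U$ and $w$, of degree at most $N$ in $w$. The subspace $U$ is admissible if and only if $\Phi_U\ne0$, and $(F,y)$ fails to hit $U$ if and only if $\Phi_U(w^F(x))=0$ for all $x$.

For a multi-index $\alpha$ with $|\alpha|\le N$, write $\Psi_U^\alpha=\partial^\alpha\Phi_U$, the derivative being taken with respect to the coordinates of $w$. Let $\cW_\alpha$ be the locally closed set of pairs $(F,U)$, with $U\in\cG$ in our chart, such that
\begin{enumerate}
\item[(1)] $\Psi_U^\alpha(w^F(x))=0$ for all $x\in V$, and
\item[(2)] the gradient of $\Psi_U^\alpha$ at $w^F(x)$ is nonzero for some $x\in V$.
\end{enumerate}

We claim that if $U$ is admissible and is not hit by $(F,y)$, then $(F,U)\in\cW_\alpha$ for some $\alpha$. Choose $\alpha$ with $|\alpha|$ maximal such that $\Psi_U^\alpha$ is a nonzero polynomial and (1) holds. This is possible because $\alpha=0$ qualifies. By (1), the polynomial $\Psi_U^\alpha$ is not constant, so one of its first partial derivatives is a nonzero polynomial. By maximality, that derivative does not vanish at all of the points $w^F(x)$. This is (2).

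It remains to bound $\dim\cW_\alpha$. Fix $U$, and let $Y\subseteq\cF$ be the closed set defined by (1). Suppose that $(F,U)\in\cW_\alpha$, and put
\[
\psi_i(x)=\frac{\partial\Psi_U^\alpha}{\partial w_i}\big(w^F(x)\big)\in(V^*)^*=V.
\]
These are polynomial maps of $x$, and by (2) they are not all zero. Since $w^F(x)$ is linear in $F$, the chain rule gives, for every $P\in\cF$,
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Psi_U^\alpha\big(w^{F+\varepsilon P}(x)\big)=\sum_{i=1}^NdP(x-y_i)\big(\psi_i(x)\big)=L(x)(P).
\]
So the tangent space of $Y$ at $F$ is annihilated by every $L(x)$. By Lemma~\ref{lem:span}, the dimension of $Y$ at $F$ is at most $\dim\cF-\rho(d,p)$. This bounds every fiber of the projection $\cW_\alpha\to\cG$, and \eqref{eq:gap} yields
\[
\dim\cW_\alpha\le\dim\cG+\dim\cF-\rho(d,p)<\dim\cF.
\]
There are finitely many charts and finitely many $\alpha$, so the proof is complete.
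\end{proof}

We will apply the theorem through the following corollary. In each of the cases (a) and (b), call a form \emph{good} if it lies in the projection of $\cO$ to $\cF$. The good forms make up a nonempty open set.

\begin{corollary}\label{cor:local}
Let $F$ be good, let $k\le N$, and let $I\subseteq[k]$. There is a nonempty open set of tuples $(y_i)_{i\in I}\in V^I$ with the following property. Let $U\subseteq V^k$ be a subspace, containing $T_k$ in case {\rm(a)}, and suppose that $M_w(U)=\C^k$ for some $w$. Then there are $x\in V$ and $w'\in(V^*)^k$ such that
\[
M_{w'}(U)=\C^k\qquad\text{and}\qquad w_i'=dF(x-y_i)\text{ for all }i\in I.
\]
\end{corollary}

\begin{proof}
The set $\{y\in V^N:(F,y)\in\cO\}$ is open and nonempty, and so is its projection to $V^I$. Take $(y_i)_{i\in I}$ in this projection, and extend it to a tuple $y$ with $(F,y)\in\cO$.

Put $U^+=U\oplus V^{N-k}\subseteq V^N$. For generic $w\in(V^*)^N$, the map $M_w$ sends $U^+$ onto $\C^N$. Since $N\ge d$, it is also injective on $T_N$. Hence $U^+$ contains an $N$-dimensional subspace $U'$ on which $M_w$ is bijective. In case (a) we have $T_N\subseteq U^+$, and we may choose $U'\supseteq T_N$. By Theorem~\ref{thm:local} there is an $x$ such that $M_{w^F(x)}$ maps $U'$, and hence $U^+$, onto $\C^N$. Let $w'$ consist of the first $k$ covectors of $w^F(x)$.
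\end{proof}

\subsection{Proof of Lemma~\ref{lem:span}}\label{sec:span}

We identify $\cF^*$ with $\Sym^pV$, the degree-$p$ part of the symmetric algebra of $V$. Under this identification, the monomials in a basis of $V$ are dual, up to nonzero scalars, to the monomials in the corresponding coordinates.

The map $x\mapsto L(x)$ is polynomial. The next claim describes its leading part.

\begin{claim}\label{cl:top}
The map $L$ is nonzero. Let $h$ be its homogeneous component of top degree. Then, for generic $\xi\in V$, the element $h(\xi)\in\Sym^pV$ is divisible by $\xi^{p-e}$.
\end{claim}

\begin{proof}
Take $\xi\ne0$ such that the images of the $y_i$ in $V/\C\xi$ are doubly independent in degree $e$, and such that not all of the $\psi_i(t\xi)$ vanish identically in $t$. Both conditions hold for generic $\xi$. Choose a splitting $V=\C\xi\oplus V'$, and write $(s,z)$ for the point $s\xi+z$. Let
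\[
y_i=(s_i,-z_i),\qquad\psi_i(t\xi)=\big(\alpha_i(t),\beta_i(t)\big).
\]
Then $t\xi-y_i=(t-s_i,z_i)$, and $z_1,\dots,z_N\in V'$ are doubly independent in degree $e$.

Let $\kappa$ be the least integer such that $\deg\alpha_i\le\kappa+1$ and $\deg\beta_i\le\kappa$ for all $i$, where the zero polynomial has degree $-\infty$. Let $a_i\in\C$ be the coefficient of $t^{\kappa+1}$ in $\alpha_i$, and let $b_i\in V'$ be the coefficient of $t^\kappa$ in $\beta_i$. These are not all zero.

The space $\cF$ is spanned by the forms $P=s^{p-j}B(z)$, where $0\le j\le p$ and $B$ is a form of degree $j$ on $V'$. For such a $P$,
\begin{equation}\label{eq:expand}
L(t\xi)(P)=\sum_{i=1}^N\Big((p-j)\,\alpha_i(t)\,(t-s_i)^{p-j-1}B(z_i)+(t-s_i)^{p-j}\,dB(z_i)\big(\beta_i(t)\big)\Big).
\end{equation}
This polynomial in $t$ has degree at most $p-j+\kappa$. By Euler's identity $dB(z)(z)=jB(z)$, its coefficient of $t^{p-j+\kappa}$ is
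\[
\sum_{i=1}^N\big((p-j)a_iB(z_i)+dB(z_i)(b_i)\big)
=\sum_{i=1}^N\big(p\,a_iB(z_i)+dB(z_i)(b_i-a_iz_i)\big)=:\lambda(B).
\]
The last formula does not involve $j$, so it defines a linear functional $\lambda$ on all polynomials on $V'$. It is a combination of the values and differentials at the points $z_i$, with coefficients $(pa_i,\,b_i-a_iz_i)$ that are not all zero. By double independence, $\lambda$ is nonzero on some polynomial of degree at most $e$, and hence on some form $B$ of degree $j\le e$.

It follows that $L(t\xi)$ has degree at least $p-e+\kappa$ in $t$. In particular $L\ne0$, and the degree $D$ of $L$ satisfies $D\ge p-e+\kappa$. The coefficient of $t^D$ in $L(t\xi)$ is $h(\xi)$. If $j>e$, then \eqref{eq:expand} has degree less than $p-e+\kappa$, and so $h(\xi)(P)=0$. Thus $h(\xi)$ lies in $\bigoplus_{j\le e}\xi^{p-j}\Sym^jV'$, which proves the claim.
\end{proof}

We can now finish the proof.

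\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $S$ be the span of the vectors $h(\xi)$, $\xi\in V$. Each $h(\xi)$ is a coefficient of the polynomial $t\mapsto L(t\xi)$, so $S$ is contained in the span of the $L(x)$. It suffices to show that $\dim S\ge\rho(d,p)$.

For each $m$, the nonzero $\xi$ such that $\xi^m$ divides $h(\xi)$ form a closed subset of $V\setminus\{0\}$. Let $m\le p$ be the largest integer for which this subset is everything. By Claim~\ref{cl:top}, $m\ge p-e$. Write
\[
h(\xi)=\xi^m\,\Theta(\xi),\qquad\Theta(\xi)\in\Sym^{p-m}V.
\]
Multiplication by $\xi^m$ is injective, so $\Theta$ is a regular function on $V\setminus\{0\}$. By the choice of $m$, there is a point $\xi_0\ne0$ such that $\xi_0$ does not divide $\Theta(\xi_0)$. Choose a splitting $V=\C\xi_0\oplus V'$, and identify $\Sym V/(\xi_0)$ with $\Sym V'$. The image $\bar\Theta$ of $\Theta(\xi_0)$ in $\Sym V'$ is nonzero.

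For $\eta\in V'$, all Taylor coefficients of
\[
\varepsilon\longmapsto h(\xi_0+\varepsilon\eta)=(\xi_0+\varepsilon\eta)^m\,\Theta(\xi_0+\varepsilon\eta)
\]
belong to $S$. For $0\le k\le m$, the coefficient of $\varepsilon^k$ is congruent to
\[
\binom mk\,\xi_0^{\,m-k}\,\eta^k\,\bar\Theta\qquad\text{modulo }\xi_0^{\,m-k+1}.
\]
Filter $S$ by divisibility by powers of $\xi_0$. The powers $\eta^k$ span $\Sym^kV'$, so the graded piece of order $m-k$ contains a copy of $\bar\Theta\cdot\Sym^kV'$. Since $\Sym V'$ is a domain, this copy has dimension $\binom{d-2+k}{k}$. Summing over $k$, we get
\[
\dim S\ge\sum_{k=0}^m\binom{d-2+k}{k}=\binom{d-1+m}{d-1}\ge\rho(d,p).\qedhere
\]
\end{proof}

\section{Application to Constrained Frameworks}\label{sec:constraints}

In this section we use case (b) of Theorem~\ref{thm:local}. Let $\Delta'$ be any nonzero polynomial that vanishes on all forms that are not good.

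\begin{proof}[Proof of Theorem~\ref{thm:constraints}]
For an edge $f=ab$, let $S_f\subseteq Q^*$ consist of the linear forms $u\mapsto w(u_a-u_b)$ with $w\in V^*$. Then $\dim\sum_{f\in E'}S_f=\dim\delta_{E'}Q$. By Lemma~\ref{lem:rado}, the number \eqref{eq:minmax} is the largest rank on $Q$ when all edges are free. In particular it bounds the rank of $R_F(G,x)$ on $Q$ from above. Moreover, there is a set $B\subseteq E$ of size \eqref{eq:minmax} whose rows, taken as free edges, are independent on $Q$ for generic covectors. By Lemma~\ref{lem:free}, $B$ is sparse.

For $B'\subseteq B$, let $H(B')$ be the mixed graph with edge set $B$ whose set of bars is $B'$. We show by induction on $|B'|$ that the rows of $H(B')$ are independent on $Q$ for some parameters, and hence for generic parameters. The case $B'=B$ gives the theorem, and the case $B'=\emptyset$ holds by the choice of $B$.

Let $B'\ne\emptyset$. Since $B'$ is sparse, its average degree on the vertices that it covers is less than $2d$. So some vertex $v$ lies on exactly $k$ bars $va_1,\dots,va_k$, with $1\le k\le N$. The vertices $a_i$ are distinct. Let $B''$ be $B'$ without these $k$ edges.

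By induction, we can choose parameters for $H(B'')$ such that its rows are independent on $Q$, and such that $(x_{a_1},\dots,x_{a_k})$ lies in the open set of Corollary~\ref{cor:local} for $I=[k]$. The point $x_v$ does not occur in the matrix of $H(B'')$, so we remain free to change it. Let $K\subseteq Q$ be the common kernel of the rows other than those of $va_1,\dots,va_k$, and put
\[
U=\{(u_v-u_{a_1},\dots,u_v-u_{a_k}):u\in K\}\subseteq V^k.
\]
Independence of the rows shows that $M_w(U)=\C^k$, where $w$ lists the covectors of the edges $va_i$. By Corollary~\ref{cor:local}, there is a choice of $x_v$ for which the covectors $dF(x_v-x_{a_i})$ also map $U$ onto $\C^k$. With this choice, the rows of $H(B')$ are independent on $Q$.
\end{proof}

\section{Rigidity and Spanning Trees: Proof of the Main Theorem}\label{sec:main}

In this section we use case (a) of Theorem~\ref{thm:local}, and we let $\Delta$ be any nonzero polynomial that vanishes on all forms that are not good in that case. We will prove the following statement about mixed graphs.

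\begin{theorem}\label{thm:mixed}
If $F$ is good, then $r(H)=r_0(H)$ for every mixed graph $H$.
\end{theorem}

\subsection{Overview of the Proof}

For $p\ge14$ one could argue as in Section~\ref{sec:constraints}. To use the smaller Grassmannian of case (a), the subspace $U$ must contain the diagonal. This holds if we remove \emph{all} edges at a vertex, free or not, since the vertex can then move in any direction. We therefore use induction on the number of vertices. The hypothesis of Corollary~\ref{cor:local} is verified by Rado's theorem, whose conditions can be expressed through ranks of mixed graphs on fewer vertices.

\subsection{Proof of Theorem~\ref{thm:mixed}}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We use induction on the number $n$ of vertices. If $n=1$ there are no edges. Let $n\ge2$. By Lemma~\ref{lem:free} and the inequality $r\le r_0$, it is enough to prove that the rows of a sparse mixed graph $H$ are independent for some parameters.

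As $H$ has at most $d(n-1)$ edges, some vertex $v$ has degree $k\le N$. Put $H'=H-v$. By induction the rows of $H'$ are generically independent, so we may assume $k\ge1$. List the edges at $v$ as $va_1,\dots,va_k$, and let $I\subseteq[k]$ index the bars among them. The vertices $a_i$ with $i\in I$ are distinct, although the whole list may have repetitions.

Given parameters for $H'$, let $K$ be the kernel of its matrix, and put
\[
U=\{(t-u_{a_1},\dots,t-u_{a_k}):t\in V,\ u\in K\}\subseteq V^k.
\]
This subspace contains $T_k$. If the rows of $H'$ are independent and the edges at $v$ have covectors $w=(w_1,\dots,w_k)$, then
\begin{equation}\label{eq:criterion}
\text{the rows of $H$ are independent}\iff M_w(U)=\C^k.
\end{equation}

For a nonempty set $A\subseteq[k]$, let $U_A$ be the projection of $U$ to $V^A$. Choose $i_0\in A$. Let $H'_A$ be obtained from $H'$ by joining $a_{i_0}$ to each other vertex of $\{a_i:i\in A\}$ by $d$ parallel free edges. For generic covectors on these edges, the kernel of the matrix of $H'_A$ consists of those $u\in K$ that are constant on $\{a_i:i\in A\}$. This is also the kernel of the natural surjection from $K$ onto $U_A$ modulo its diagonal. Hence, for generic parameters of $H'$,
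\begin{equation}\label{eq:dimUA}
\dim U_A=d+r(H'_A)-r(H').
\end{equation}

Apply \eqref{eq:criterion} and \eqref{eq:dimUA} first to the graph in which all edges of $H$ are declared free. Its rows are generically independent by Lemma~\ref{lem:free}, so the corresponding space $U_A$ maps onto $\C^A$. Therefore
\[
d+r_0(H'_A)-r_0(H')\ge|A|.
\]
The mixed graphs $H'$ and $H'_A$ have $n-1$ vertices, so by induction we may replace $r_0$ by $r$ in this inequality. Returning to $H$ itself, we conclude from \eqref{eq:dimUA} that, for generic parameters of $H'$,
\begin{equation}\label{eq:hall}
\dim U_A\ge|A|\qquad\text{for all }A\subseteq[k].
\end{equation}

Fix parameters of $H'$ such that its rows are independent, \eqref{eq:hall} holds, and $(x_{a_i})_{i\in I}$ lies in the open set of Corollary~\ref{cor:local}. All three conditions hold generically. Let $S_i\subseteq U^*$ consist of the forms $\varphi\mapsto w(\varphi_i)$ with $w\in V^*$. Then $\dim\sum_{i\in A}S_i=\dim U_A$, so Lemma~\ref{lem:rado} and \eqref{eq:hall} give covectors $w$ with $M_w(U)=\C^k$.

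Corollary~\ref{cor:local} now provides a point $x$ and covectors $w'$ with $M_{w'}(U)=\C^k$ and $w_i'=dF(x-x_{a_i})$ for $i\in I$. Put $x_v=x$, and give the free edge $va_i$ the covector $w_i'$ for each $i\notin I$. By \eqref{eq:criterion}, the rows of $H$ are independent.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}}

The passage from rank to rigidity is the standard argument of Asimow and Roth \cite{AR78}, which was adapted to normed spaces in \cite{KP14,Dew21}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F^{1/p}$ be a polynomial norm with $\Delta(F)\ne0$. A nonzero polynomial does not vanish at all real points, so the generic ranks over $\R$ and over $\C$ agree. Part (i) is thus Theorem~\ref{thm:mixed} for a graph all of whose edges are bars, combined with Lemma~\ref{lem:free}.

For (ii), we first show that the group $\Gamma$ of linear isometries is finite. It is a compact Lie group. Let $A$ belong to its Lie algebra, so that $dF(z)(Az)=0$ for all $z$. Then $(Ax_a)_a$ is in the kernel of $R_F(K_{2d},x)$ for every $x$. The graph $K_{2d}$ is sparse and has $d(2d-1)$ edges, so by (i) this kernel consists of the translations when $x$ is generic. Hence $A(x_a-x_b)=0$ for all $a,b$. These differences span $\R^d$, so $A=0$. Thus $\Gamma$ is finite. By the Mazur--Ulam theorem every isometry is affine, so the images of a placement under isometries form a finite union of $d$-dimensional affine subspaces.

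Now let $x$ be a real placement of $G$ at which $R_F(G,x)$ has its largest rank $r$. By the constant rank theorem, the placements near $x$ with the same bar lengths form a manifold of dimension $dn-r$. This manifold contains the small translates of $x$. If $r=d(n-1)$, then near $x$ it contains nothing else, and $(G,x)$ is rigid. If $r<d(n-1)$, then its dimension exceeds $d$, and $(G,x)$ is not rigid. By (i) and Lemma~\ref{lem:free}, the first case occurs exactly when $G$ has $d$ edge-disjoint spanning trees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) For $\varepsilon>0$, the form $\sum_kz_k^p+\varepsilon(\sum_kz_k^2)^{p/2}$ has a positive definite Hessian at every nonzero real point. By compactness of the sphere, so does every real form close enough to it. Such a form is convex and positive away from the origin, so its $p$-th root is a norm. Rational forms with $\Delta(F)\ne0$ are dense among the real forms, and (a) follows by letting $\varepsilon\to0$.

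(b) The $p$-th powers of linear forms span $\cF$, and $D\ge\dim\cF$. So the map $(\ell_1,\dots,\ell_D)\mapsto\sum_i\ell_i^p$ from $(V^*)^D$ to $\cF$ is surjective. Hence $\Delta(\sum_i\ell_i^p)$ is a nonzero polynomial in the $\ell_i$, and it is nonzero for almost all real tuples. Almost every real tuple also defines an injective map $\R^d\to\ell_p^D$, and the norm induced by this map is $(\sum_i\ell_i^p)^{1/p}$.
\end{proof}

\section{Future Directions and Open Questions}

We have shown that spanning trees determine rigidity for generic polynomial norms of bounded degree. Three questions are left open.

\paragraph{Does the criterion hold for $\ell_p^d$ itself?}
Our proof treats the rest of the graph as an arbitrary subspace. By Appendix~\ref{app:lp}, a proof of Conjecture~\ref{conj:KP} for fixed even $p$ along these lines would have to use more about the subspaces that come from graphs. The example given there singles out two coordinates, so the symmetry of $\ell_p^d$ may help to exclude it.

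\paragraph{Smaller degrees?}
Theorem~\ref{thm:main} does not cover $p=4$ or $p=6$, nor $p=8$ in dimensions $3$ to $7$. For large $d$ and $p=6$, the two sides of \eqref{eq:gap} both have order $d^3$, and we miss by a constant factor. For $p=4$ the gap is much larger.

\paragraph{Explicit norms?}
Corollary~\ref{cor:examples} gives norms with rational coefficients, but it does not exhibit one. It would be interesting to find a natural family of good forms of bounded degree, one for each dimension.

\appendix

\section{Proof of Claim~\ref{cl:numbers}}\label{app:numbers}

Put $s_a=(d-1)^2(2d-1)$ and $s_b=(d-1)(2d-1)^2$. The function $\rho(d,p)$ increases with $p$, so only the smallest values of $p$ need checking. For $d\le7$ the inequalities can be read from the following table.
\[
\begin{array}{c|c||c|c||c|c||c|c}
d&e&Nd&\binom{d-1+e}{e}&s_a&\rho(d,10)&s_b&\rho(d,14)\\ \hline
2&5&6&6&3&6&9&10\\
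3&5&15&21&20&21&50&55\\
4&4&28&35&63&84&147&286\\
5&4&45&70&144&210&324&1001\\
6&4&66&126&275&462&605&3003\\
7&4&91&210&468&924&1014&8008
\end{array}
\]
For no $d$ is $(d-1,e,N)$ one of the exceptions in Lemma~\ref{lem:AH}.

Let $d\ge8$, so that $e=3$. The inequality $Nd\le\binom{d+2}{3}$ is equivalent to $(d-1)(d-8)\ge0$. Next, $\rho(d,8)=\binom{d+4}{5}$, and at $d=8$ we have $792>735=s_a$. When $d$ increases by one, $\rho(d,8)$ is multiplied by $\frac{d+5}{d}$ and $s_a$ is multiplied by $\frac{d^2(2d+1)}{(d-1)^2(2d-1)}$. The first factor is larger, because
\[
(d+5)(d-1)^2(2d-1)-d^3(2d+1)=4d^3-21d^2+19d-5>0.
\]
This proves (a). Finally, $s_b\le3s_a$, while
\[
\rho(d,14)\ge\rho(d,10)=\frac{(d+5)(d+6)}{42}\,\rho(d,8)>3\rho(d,8).
\]
This proves (b). \qed

\section{An Example for the $\ell_p$ Norm}\label{app:lp}

We show that the conclusion of Theorem~\ref{thm:local}(a) fails for $F=\sum_kz_k^p$ when $d\ge2p-1$. This is not a counterexample to Conjecture~\ref{conj:KP}, since the subspace below need not come from a graph.

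Put $m=p-1$, so that $d+2m\le N$. Let $y\in V^N$ be any tuple whose first coordinates $y_{i,1}$ are distinct and whose second coordinates $y_{i,2}$ are distinct. Let $U_0\subseteq V^N$ consist of the tuples
\[
\varphi_i=\big(f(y_{i,2}),\,g(y_{i,1}),\,c_3,\dots,c_d\big),\qquad i\in[N],
\]
where $f$ and $g$ are polynomials of degree at most $m$ and $c_3,\dots,c_d\in\C$. Then $T_N\subseteq U_0$ and $\dim U_0=d+2m$. Let $U$ be spanned by $U_0$ and, for each $i>d+2m$, the tuple that has $(1,0,\dots,0)$ in position $i$ and zero elsewhere. Thus $\dim U\le N$.

Choose covectors as follows. Among the first $d+2m$ positions, give the first coordinate function to $m+1$ of them, the second coordinate function to another $m+1$, and each remaining coordinate function to one. Give the first coordinate function to all later positions. By polynomial interpolation, $M_w(U)=\C^N$. So $U$ has dimension $N$ and is admissible.

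On the other hand, for every $x=(x^{(1)},\dots,x^{(d)})\in V$, the tuple
\[
\varphi_i=\big((x^{(2)}-y_{i,2})^m,\,-(x^{(1)}-y_{i,1})^m,\,0,\dots,0\big)
\]
is a nonzero element of $U$, and $dF(x-y_i)(\varphi_i)=0$ for all $i$. Hence $(F,y)$ does not hit $U$.

\end{document}
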